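\documentclass{amsart}

\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{enumerate}
\usepackage{esint}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\renewcommand{\div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\OT}{\Omega_T}
\newcommand{\mm}{\mathcal M}
\newcommand{\e}{\varepsilon}
\newcommand{\nor}[1]{\lVert #1\rVert}

\begin{document}

\title[Generic well-posedness via blow-up]{Global regularity and generic well-posedness of the 3D Navier--Stokes equation under small vortex forces via blow-up method}
\author{Claude}
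\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider the 3D incompressible Navier--Stokes equation on the torus, or in a smooth bounded domain with no-slip boundary. For regular data of any size, we obtain a global regular solution by adding a force $u\times\curl v$, with $v$ arbitrarily small in the energy norm. This force does no work. As a consequence, for a generic Coriolis field in $L^2$ the Leray--Hopf solution is unique, stable, and satisfies the energy equality. The proof uses small test fields that travel with the flow and force the viscous dissipation to control the $L^4$ norm of the velocity.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The purpose of this paper is to show that singularities of the three-dimensional Navier--Stokes equation can be prevented by a perturbation that preserves the energy balance and is arbitrarily small in the energy norm. Let $\Omega$ be the torus $\T^3=\R^3/\mathbb Z^3$ or a bounded domain with smooth boundary. Let $0<T<\infty$ and $\OT=(0,T)\times\Omega$. With $\omega=\curl u$, we study
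\begin{equation}\label{eqn:ns}
\begin{aligned}
&\partial_t u+(\omega+b)\times u+\nabla P=\Delta u+f,\quad \div u=0 &&\text{in }\OT,\\
&u=0\ \text{ on }(0,T)\times\partial\Omega,\qquad u(0)=u_0 .
\end{aligned}
\end{equation}
There is no boundary condition on the torus. Since $\omega\times u=u\cdot\nabla u-\frac12\nabla|u|^2$, the case $b=0$ is the usual Navier--Stokes equation. A term $b\times u$ arises as the Coriolis force, and as the vortex force of Craik and Leibovich \cite{CL}. It is orthogonal to $u$, so $b$ does not appear in the energy balance.

Our starting point is the theory of higher derivative estimates developed by Constantin \cite{Con}, P.-L. Lions \cite{PLL}, Vasseur \cite{Vas}, Vasseur and Yang \cite{VY}, and Yang \cite{Yang}. All of these estimates scale like the energy. As Yang points out, this is why they reach no regularity criterion. They do not even reach the class $u\in L^4(\OT)$, in which J.-L. Lions \cite{JLL} proved the energy equality. We ask how large this gap is when it is measured by the energy itself. We find that an arbitrarily small perturbation closes it.

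\subsection{Main results}

The energy norm is
\[
\nor{w}_E^2=\sup_{0\le t\le T}\nor{w(t)}_{L^2(\Omega)}^2+\nor{\nabla w}_{L^2(\OT)}^2 .
\]
We write $H$ and $V$ for the usual spaces of divergence-free fields in $L^2(\Omega)$ and $H^1_0(\Omega)$. No mean value is prescribed on the torus. Data $(u_0,f,b)$ are called \emph{regular} if $u_0\in C^\infty(\bar\Omega)\cap V$ and $f,b\in L^\infty(\OT)$. A solution is called \emph{regular} if $u,\partial_tu,\nabla^2u\in L^p(\OT)$ for every $p<\infty$. In that case $u$ and $\nabla u$ are continuous on $[0,T]\times\bar\Omega$.

\begin{theorem}\label{thm:main}
Let $(u_0,f,b_0)$ be regular data and let $\e>0$. There is a divergence-free field $v\in C([0,T];C^1(\bar\Omega))$ with
\[
\nor{v}_E\le\e
\]
such that \eqref{eqn:ns} with $b=b_0+\curl v$ has a regular solution $u$ on all of $[0,T]$. If $\Omega=\T^3$ and $f,b_0$ are smooth, then $u$ and $v$ are smooth.
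\end{theorem}

For $b_0=0$, the theorem replaces $\curl u\times u$ by $\curl(u+v)\times u$ and changes nothing else. In particular, all of the energy that the solution loses is dissipated by the original viscosity.

Leray--Hopf solutions of \eqref{eqn:ns} exist for all data in the energy space
\[
\mathcal D=H\times L^2(0,T;V')\times L^2(\OT;\R^3).
\]
Their definition is recalled in Section \ref{sec:preliminary}. We say that \eqref{eqn:ns} is \emph{well-posed at} $d=(u_0,f,b)\in\mathcal D$ if the following three properties hold.
\begin{enumerate}[\upshape (a)]
\item There is exactly one Leray--Hopf solution $u$ with data $d$.
\item It belongs to $C([0,T];H)$ and satisfies the energy equality between any two times.
\item If $d_k\to d$ in $\mathcal D$ and $u_k$ is any Leray--Hopf solution with data $d_k$, then $\nor{u_k-u}_E\to0$.
\end{enumerate}

\begin{corollary}\label{cor:generic}
Equation \eqref{eqn:ns} is well-posed at every point of a dense $G_\delta$ subset of $\mathcal D$. Moreover:
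\begin{enumerate}[\upshape (i)]
\item for each regular pair $(u_0,f)$, it is well-posed for all $b$ in a dense $G_\delta$ subset of $L^2(\OT;\R^3)$;
\item for each $b$ in a residual subset of $L^2(\OT;\R^3)$, it is well-posed for a residual set of $(u_0,f)\in H\times L^2(0,T;V')$.
\end{enumerate}
\end{corollary}

We compare these statements with three groups of earlier results.

\begin{enumerate}
\item Conservative perturbations are known to prevent blow-up when they are \emph{strong}. This holds for fast rotation \cite{BMN,CDGG}, for odd viscosity \cite{LLS}, and for transport noise \cite{FL,Agr}. The closest work is that of Flandoli, Hofmanov\'a, Luo and Nilssen \cite{FHLN}, who regularize the vorticity equation by a deterministic transport field. In these results the strength of the perturbation is chosen large, according to the size of the data. In Theorem \ref{thm:main} it is arbitrarily small, whatever the data.

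\item Leray's idea of mollifying the nonlinearity \cite{Ler} corresponds to the choice $v=J_\eta u-u$, where $J_\eta$ is a mollifier. It makes $\curl v$ small in $L^p(\OT)$ for $p<2$, so the versions of our results in those weaker norms are elementary. It does not reach the energy norm, because the energy or the dissipation of the approximations may concentrate at small scales. That is the obstruction to the energy equality for Leray's solutions. The content of Theorem \ref{thm:main} is that a small force which does no work removes this obstruction.

\item For $b=0$, Leray--Hopf solutions can be non-unique, with a force \cite{ABC} or, by a computer-assisted proof, without one \cite{HWY}. Blow-up with a smooth force was constructed in \cite{OAI}; see also \cite{LR}. Forces that produce blow-up are dense in $L^1_tH^s_x$ for $s<\frac12$ \cite{CCN}. Thus one cannot expect to replace ``generic'' by ``every'' in Corollary \ref{cor:generic}.
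\end{enumerate}

Our results do not decide regularity or uniqueness for the unperturbed equation. The field $v$ depends on the data, and it is found by a fixed point argument and not by a causal feedback.

Here is the mechanism. Suppose that the velocity is nearly a constant of size $K/r$ on a region of size $r$, with $K$ large. A field $b$ of size $1/(Kr^2)$, carried along at that velocity for a time $r^2$, exerts a force of size $r^{-3}$. The fluid can balance this force only by developing gradients of size $r^{-2}$. Hence it dissipates an energy of order $r$, while $\int|b|^2$ is only of order $r/K^2$. We do this at every scale, wherever the flow is fast and nearly uniform. Then all fast regions are accounted for by the dissipation, and this puts $u$ in $L^4$. Choosing a scale at each point and following the flow at that scale are ideas from the blow-up method of \cite{Vas,VY,Yang}.

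\subsection{Anisotropic norms and additive forces}

The last step of our proof also gives a result for $b=0$. Fursikov \cite{Fur} showed that the forces with a global strong solution are dense in $L^p(0,T;V')$ for $p<\frac43$. Sohr and von Wahl \cite{SvW} obtained density in $L^p_tL^q_x$ for $\frac2p+\frac3q>4$, which means $p<\frac54$ when $p=q$. The next theorem reaches the exponents of Yang's weak-type bounds on $\nabla^2u$ \cite{Yang}, including $p=q=\frac43$.

\begin{theorem}\label{thm:force}
Let $(u_0,f)$ be regular and let $\e>0$. There is a bounded force $g$ such that \eqref{eqn:ns}, with $b=0$ and force $f+g$, has a regular solution on $[0,T]$, and $\nor{g}_{L^p(0,T;L^q(\Omega))}\le\e$ whenever
\[
1\le p\le q,\quad \frac1p+\frac3q=3,\qquad\text{or}\qquad 1\le q\le p,\quad \frac1p+\frac1q=\frac32 .
\]
\end{theorem}

This is much easier than Theorem \ref{thm:main}, because $g$ is allowed to remove energy.

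Section \ref{sec:preliminary} collects the linear theory and a compactness lemma. We construct the perturbation and bound its size in Section \ref{sec:dissipation}. The $L^4$ estimate is in Section \ref{sec:L4}, and the main results are proved in Section \ref{sec:proof}. Appendix \ref{app:orlicz} contains an interpolation lemma.

\section{Preliminary}\label{sec:preliminary}

By extending $f$ and $b_0$, smoothly if they are smooth, we may assume in the proof of Theorem \ref{thm:main} that $T$ is an integer. The letters $C$ and $c$ denote universal constants. The letter $C_0$ denotes a constant that depends only on $\Omega$, $T$ and the data $(u_0,f,b_0)$. Unlabelled integrals and $L^p$ norms are taken over $\OT$. When $\Omega$ has a boundary, fields in $V$ are extended by zero.

A \emph{weak solution} of \eqref{eqn:ns} is a field $u\in C_{\mathrm w}([0,T];H)\cap L^2(0,T;V)$ with $u(0)=u_0$ that satisfies the equation in $V'$. Such a field lies in $L^{10/3}(\OT)$ and in $L^4_tL^3_x$. Consequently
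\begin{equation}\label{eqn:lamb}
(\omega+b)\times u\in L^{5/4}(\OT)\cap L^{4/3}(0,T;V')\qquad\text{for }b\in L^2 .
\end{equation}
A weak solution is a \emph{Leray--Hopf solution} if, for every $t\in[0,T]$,
\[
\frac12\nor{u(t)}_{L^2(\Omega)}^2+\int_0^t\nor{\nabla u}_{L^2(\Omega)}^2\le\frac12\nor{u_0}_{L^2(\Omega)}^2+\int_0^t\langle f,u\rangle .
\]
Since $(b\times u)\cdot u=0$, the Galerkin method produces one for all data in $\mathcal D$.

We use maximal regularity for the Stokes system \cite{Sol,GS} in the following form.

\begin{lemma}\label{lem:stokes}
Let $1<p<\infty$, $F\in L^p(\OT)$ and $u_0\in C^\infty(\bar\Omega)\cap V$. The problem
\[
\partial_tw+\nabla P=\Delta w+F,\qquad \div w=0,\qquad w|_{\partial\Omega}=0,\qquad w(0)=u_0
\]
has a unique solution with $w,\partial_tw,\nabla^2w\in L^p(\OT)$. For $u_0=0$, the linear map $\mathcal TF=(\partial_t-\Delta)w$ is bounded on $L^p(\OT)$.
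\end{lemma}

A weak solution of this problem in the energy class coincides with $w$. To see this, test their difference against solutions of the backward problem with smooth forces.

Let $J_\eta$ be spatial convolution with an even mollifier supported in $B_\eta$. For $\theta\ge0$ we consider
\begin{equation}\label{eqn:mollified}
\partial_tu+(J_\eta\omega+b)\times u+\theta|u|^2u+\nabla P=\Delta u+f,\qquad \div u=0,
\end{equation}
with the initial and boundary conditions of \eqref{eqn:ns}. The case $\theta>0$ is needed only for Theorem \ref{thm:force}.

\begin{lemma}\label{lem:mollified}
For regular data $(u_0,f,b)$, problem \eqref{eqn:mollified} has a unique regular solution. It satisfies
\begin{equation}\label{eqn:energy}
\frac12\nor{u(t)}_{L^2(\Omega)}^2+\int_0^t\!\!\int_\Omega\big(|\nabla u|^2+\theta|u|^4\big)=\frac12\nor{u_0}_{L^2(\Omega)}^2+\int_0^t\!\!\int_\Omega f\cdot u .
\end{equation}
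Hence $\nor{u}_E^2+\theta\nor{u}_{L^4}^4\le C_0$, uniformly in $\eta$, $\theta$ and $b$. The map $b\mapsto u$ is continuous from $L^\infty$ to the energy norm.
\end{lemma}

\begin{proof}
The Galerkin approximations satisfy \eqref{eqn:energy}, so $J_\eta\omega=\curl J_\eta u$ is bounded for fixed $\eta$. Testing with $\partial_tu$ then bounds them in $L^\infty(0,T;V)$, and we obtain a solution in this class. Now apply Lemma \ref{lem:stokes} three times, together with the parabolic Sobolev embedding. From $|u|^3\in L^2$ we get $u\in L^{10}$. From $|u|^3\in L^{10/3}$ we get $u\in L^\infty$. It follows that $u$ is regular.

If $u'$ is the solution for $b'$, then $w=u-u'$ satisfies
\[
\frac12\frac{d}{dt}\nor{w}_{L^2(\Omega)}^2+\nor{\nabla w}_{L^2(\Omega)}^2\le\nor{\curl J_\eta w+b-b'}_{L^\infty(\Omega)}\nor{u'}_{L^2(\Omega)}\nor{w}_{L^2(\Omega)} .
\]
Gronwall's inequality gives uniqueness and continuity.
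\end{proof}

The next lemma explains why $L^4$ is our target. It rests on Lions' energy equality \cite{JLL}.

\begin{lemma}\label{lem:limit}
Fix $\theta\ge0$ and a regular pair $(u_0,f)$. Let $\eta_n\to0$, and let $b_n\in L^\infty$ form a bounded sequence in $L^2$. Let $u_n$ solve \eqref{eqn:mollified} with $(\eta_n,b_n)$. Along a subsequence, $b_n\rightharpoonup b$ in $L^2$ and $u_n\to u$ in $L^p$ for all $p<\frac{10}3$. The limit $u$ is a weak solution of \eqref{eqn:mollified} with $J_\eta\omega$ replaced by $\omega$. If $u\in L^4(\OT)$, then along the same subsequence
\[
\nor{u_n-u}_E\to0\qquad\text{and}\qquad\nor{J_{\eta_n}u_n-u_n}_E\to0 .
\]
\end{lemma}

\begin{proof}
By \eqref{eqn:energy} and the estimates behind \eqref{eqn:lamb}, $\partial_tu_n$ is bounded in $L^{4/3}(0,T;V')$. So a subsequence converges in $C_{\mathrm w}([0,T];H)$, weakly in $L^2(0,T;V)$, and strongly in $L^p$ for $p<\frac{10}3$. Since $J_{\eta_n}\omega_n+b_n\rightharpoonup\omega+b$ in $L^2$, we can pass to the limit in the equation.

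Suppose that $u\in L^4$. Then $(\omega+b)\times u$ and $|u|^2u$ belong to $L^{4/3}$, and Lemma \ref{lem:stokes} gives $\partial_tu\in L^{4/3}$. Hence $u\in C([0,T];H)$, and we may test the equation with $u$. Thus $u$ satisfies \eqref{eqn:energy}.

Let $t_n\to t$ in $[0,T]$. The right side of \eqref{eqn:energy} for $u_n$ at time $t_n$ converges to the right side for $u$ at time $t$. Each term on the left is weakly lower semicontinuous, so each term converges separately. Therefore $u_n(t_n)\to u(t)$ strongly in $H$. Taking $t_n=T$ also gives $\nabla u_n\to\nabla u$ strongly in $L^2$. This proves that $\nor{u_n-u}_E\to0$. Finally, $\nor{J_\eta u-u}_E\to0$ as $\eta\to0$, because $u([0,T])$ is compact in $H$, and $J_\eta$ does not increase the energy norm.
\end{proof}

\section{Blow-up technique and dissipation estimate}\label{sec:dissipation}

Throughout this section and the next, $K$ is a large power of $2$, and
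\[
L=2^9K,\qquad\delta=L^{-2}.
\]

\subsection{Active cells}

Let $r\le1/L$ be a power of $2$. A \emph{cell of scale $r$} is a set $Q=I\times S$. Here $I\subset[0,T]$ is a dyadic interval of length $r^2$, and $S\subset\Omega$ is a dyadic cube of side $Lr$. Thus $|Q|=L^3r^5$. We write $r_Q$ for the scale, $(t_Q,x_Q)$ for the center, and $u_Q=\fint_Qu$.

Two cells are either nested or disjoint. A cell of scale $r$ is the union of $2^{5m}$ cells of scale $2^{-m}r$, which we call its \emph{$m$-th generation}. The dyadic maximal function
\[
\mm h(t,x)=\sup_{Q\ni(t,x)}\fint_Q|h|
\]
is bounded on $L^p(\OT)$ for $p>1$, with a constant that does not depend on $K$. We set it equal to zero at points that lie in no cell.

Fix continuous functions $\varphi,\chi:[0,\infty)\to[0,1]$ with the following properties. The function $\varphi$ equals $1$ on $[1,4]$ and vanishes outside $(\frac12,8)$. The function $\chi$ equals $1$ on $[0,1]$ and vanishes on $[2,\infty)$.

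\begin{definition}\label{def:active}
For $u\in L^{5/2}(\OT)$ and a cell $Q$ of scale $r$, set
\[
o_Q(u)=r\Big(\fint_Q|u-u_Q|^{5/2}\Big)^{2/5},\qquad a_Q(u)=\varphi\Big(\frac{r|u_Q|}K\Big)\,\chi\Big(\frac{o_Q(u)}\delta\Big).
\]
We call $Q$ \textbf{active} if $a_Q(u)>0$.
\end{definition}

Each $a_Q$ is continuous on $L^{5/2}(\OT)$. An active cell satisfies
\begin{equation}\label{eqn:active}
\frac K{2r}\le|u_Q|\le\frac{8K}r,\qquad\Big(\fint_Q|u-u_Q|^{5/2}\Big)^{2/5}\le\frac{2\delta}r .
\end{equation}
So the flow is fast and nearly uniform there. For this reason an active cell can contain only a few much smaller ones.

\begin{lemma}\label{lem:sparse}
Let $u\in L^{5/2}(\OT)$ and write $a_Q=a_Q(u)$. The following hold if $K$ is large enough.
\begin{enumerate}[\upshape (a)]
\item If $Q$ is active and $m\ge5$, then at most $C\delta^{5/2}2^{5m/2}$ cells in its $m$-th generation are active.
\item For every $h\in L^2(\OT)$,
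\[
\sum_{Q\text{ active}}|Q|\Big(\fint_Q|h|^{5/3}\Big)^{6/5}\le C\nor{h}_{L^2}^2 .
\]
\item For a finite family $\mathcal Q$ of cells, define
\[
\Sigma=\sum_{Q\in\mathcal Q}a_Q^2r_Q,\qquad\Xi=\sum_{\substack{Q,Q'\in\mathcal Q,\ Q'\subset Q\\ r_{Q'}\le2^{-5}r_Q}}a_Qa_{Q'}\frac{r_{Q'}^2}{r_Q}.
\]
Then $\Xi\le C\delta^{5/4}\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $r=r_Q$, and let $Q'$ be an active cell in the $m$-th generation of $Q$. By \eqref{eqn:active},
\[
|u_{Q'}-u_Q|\ge(2^{m-1}-8)\frac Kr\ge2^{m-2}\frac Kr .
\]
By Jensen's inequality, $\fint_{Q'}|u-u_Q|^{5/2}\ge(2^{m-2}K/r)^{5/2}$. Using \eqref{eqn:active} once more, the total volume of these cells is at most $(8\delta2^{-m}/K)^{5/2}|Q|$. Each of them has volume $2^{-5m}|Q|$.

(b) This is the standard estimate for a sparse family. Split the active cells into five classes, according to $\log_2r_Q$ modulo $5$. Let $E_Q$ be what remains of $Q$ after removing all smaller active cells of the same class. By (a), $|E_Q|\ge\frac12|Q|$ for large $K$. The sets $E_Q$ in one class are disjoint. So the sum is at most $10\int(\mm(|h|^{5/3}))^{6/5}\le C\nor{h}_{L^2}^2$.

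(c) Fix an active $Q$ and $m\ge5$, and let $Q'$ run over the cells of $\mathcal Q$ in the $m$-th generation of $Q$. By (a) and the Cauchy--Schwarz inequality,
\[
\sum_{Q'}a_{Q'}\frac{r_{Q'}^2}{r_Q}=2^{-3m/2}r_Q^{1/2}\sum_{Q'}a_{Q'}r_{Q'}^{1/2}\le C\delta^{5/4}2^{-m/4}r_Q^{1/2}\Big(\sum_{Q'}a_{Q'}^2r_{Q'}\Big)^{1/2}.
\]
Multiply by $a_Q$ and sum over $Q$. For fixed $m$, each $Q'$ occurs for at most one $Q$, so the result is at most $C\delta^{5/4}2^{-m/4}\Sigma$. Now sum over $m$.
\end{proof}

\subsection{Test fields that follow the flow}

Fix $\Phi\in C_c^\infty((-\frac12,\frac12)\times B_1;\R^3)$ such that $\Psi=\curl_y\Phi$ is not identically zero. Since $\Psi$ has compact support, none of its directional derivatives in $y$ vanishes identically. Hence there is $c_1>0$ with
\begin{equation}\label{eqn:nondegenerate}
\iint|(e\cdot\nabla_y)\Psi|^2\,dy\,ds\ge c_1|e|^2\qquad\text{for all }e\in\R^3 .
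\end{equation}

Let $Q$ be an active cell of scale $r$ for a field $u$. We blow up around its center, in the frame moving with velocity $u_Q$:
\[
s=\frac{t-t_Q}{r^2},\qquad y=\frac{x-x_Q-(t-t_Q)u_Q}r .
\]
Define the divergence-free fields
\[
W_Q(t,x)=\frac1r\Psi(s,y),\qquad v_Q=-\frac{r^2}{K^2}\,(u_Q\cdot\nabla)W_Q .
\]
They have compact support in the skewed cylinder $Q^*=\{|s|<\frac12,\ |y|<1\}$, whose volume is $|B_1|r^5$. By \eqref{eqn:active},
\begin{equation}\label{eqn:size}
|W_Q|+r|\nabla W_Q|\le\frac Cr,\qquad|v_Q|+r|\nabla v_Q|\le\frac C{Kr}.
\end{equation}
On $Q^*$ we have $|x-x_Q|<5Kr$, so $Q^*\subset Q$. Since $|Q|/|Q^*|\le L^3$ and $L^{6/5}\delta\le1$, \eqref{eqn:active} also gives
\begin{equation}\label{eqn:tube}
\Big(\fint_{Q^*}|u-u_Q|^{5/2}\Big)^{2/5}\le\frac Cr,\qquad\int_{Q^*}|u|\le CKr^4 .
\end{equation}

\begin{lemma}\label{lem:overlap}
Let $Q\ne Q'$ be active cells with $r_{Q'}\le r_Q$. If $Q^*$ meets $(Q')^*$, then $Q'\subset Q$ and $r_{Q'}\le2^{-5}r_Q$.
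\end{lemma}

\begin{proof}
The cells intersect, so $Q'$ lies in the $m$-th generation of $Q$ for some $m\ge1$. The point $x_Q$ is a vertex of the spatial grid of that generation. Hence $|x_Q-x_{Q'}|\ge2^{-m-1}Lr_Q$. For $m\le4$ this is at least $16Kr_Q$, which exceeds $5Kr_Q+5Kr_{Q'}$.
\end{proof}

Let $\mathcal Q_n$ be the finite family of cells of scale at least $2^{-n}$. Define
\[
v_n[u]=\sum_{Q\in\mathcal Q_n}a_Q(u)\,v_Q,\qquad W_n[u]=\sum_{Q\in\mathcal Q_n}a_Q(u)\,W_Q,\qquad\Sigma_n[u]=\sum_{Q\in\mathcal Q_n}a_Q(u)^2r_Q,
\]
where inactive cells are omitted. The next lemma says that $v_n[u]$ is smaller than its effect on the flow by a factor $K$.

\begin{lemma}\label{lem:gain}
If $K$ is large enough, then for all $u\in L^{5/2}(\OT)$ and all $n$,
\begin{align}
\nor{v_n[u]}_E^2&\le CK^{-2}\,\Sigma_n[u],\label{eqn:cost}\\
\int\big(\curl v_n[u]\times u\big)\cdot W_n[u]&\ge c\,\Sigma_n[u].\label{eqn:effect}
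\end{align}
\end{lemma}

\begin{proof}
We expand both expressions as double sums over active cells. Let $\Sigma=\Sigma_n[u]$, and let $\Xi$ be as in Lemma \ref{lem:sparse} with $\mathcal Q=\mathcal Q_n$. By Lemma \ref{lem:overlap}, only the diagonal and the pairs that occur in $\Xi$ contribute.

Let $Q'\subset Q$ have scales $r'\le r$. By \eqref{eqn:size},
\[
\sup_t\int_\Omega|v_Q||v_{Q'}|\,dx+\int|\nabla v_Q||\nabla v_{Q'}|\le\frac C{K^2}\,\frac{r'^2}r .
\]
Thus $\nor{v_n[u]}_E^2\le CK^{-2}(\Sigma+\Xi)$. This gives \eqref{eqn:cost}, by Lemma \ref{lem:sparse}(c).

For \eqref{eqn:effect} we begin with the diagonal. Since $\curl(u_Q\times W_Q)=-(u_Q\cdot\nabla)W_Q$, we obtain from \eqref{eqn:nondegenerate} and \eqref{eqn:active} that
\begin{align*}
\int(\curl v_Q\times u_Q)\cdot W_Q&=\int v_Q\cdot\curl(u_Q\times W_Q)\\
&=\frac{r^2}{K^2}\int|(u_Q\cdot\nabla)W_Q|^2\ge c_1\frac{r^3|u_Q|^2}{K^2}\ge\frac{c_1}4r .
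\end{align*}
By \eqref{eqn:size} and \eqref{eqn:tube}, replacing $u_Q$ by $u$ in the first integral changes it by at most $Cr/K$. For an off-diagonal pair, the same bounds give
\[
\int\big(|\curl v_{Q'}||W_Q|+|\curl v_Q||W_{Q'}|\big)|u|\le\frac C{Kr'^2r}\int_{(Q')^*}|u|\le C\,\frac{r'^2}r .
\]
So the left side of \eqref{eqn:effect} is at least $(\frac{c_1}4-\frac CK)\Sigma-C\Xi$. By Lemma \ref{lem:sparse}(c), this is at least $\frac{c_1}8\Sigma$ for large $K$.
\end{proof}

\subsection{Dissipation estimate}

We now apply the field $\curl v_n[u]$ to the solution $u$ itself.

\begin{proposition}\label{prop:dissipation}
Let $(u_0,f,b_0)$ be regular data and let $K$ be large enough. For every $n\ge1$ there are $\eta_n\in(0,1/n)$ and a regular solution $u$ of \eqref{eqn:mollified} with
\[
\theta=0,\qquad\eta=\eta_n,\qquad b=b_0+\curl v_n[u],
\]
such that
\[
\Sigma_n[u]\le C_0K^{3/5},\qquad\nor{v_n[u]}_E^2\le C_0K^{-7/5}.
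\]
The constant $C_0$ depends on neither $n$ nor $K$.
\end{proposition}

\begin{proof}
Fix $\eta>0$. For $\beta\in C(\overline{\OT};\R^3)$, let $u^\beta$ solve \eqref{eqn:mollified} with $\theta=0$ and $b=b_0+\beta$. By Lemma \ref{lem:mollified}, $u^\beta\in L^{5/2}$ depends continuously on $\beta$. The field $\curl v_n[u]$ is a finite sum, and each term depends continuously on parameters $(a_Q,u_Q)$ that lie in a fixed compact set. So $\beta\mapsto\curl v_n[u^\beta]$ is a continuous map of $C(\overline{\OT};\R^3)$ into itself, with relatively compact range. By Schauder's theorem it has a fixed point. Let $u$ be the corresponding solution, and write $v=v_n[u]$, $W=W_n[u]$ and $\Sigma=\Sigma_n[u]$.

Let $Q\in\mathcal Q_n$ be active, with scale $r$. We test the equation with $W_Q$. The transport by the large velocity $u_Q$ produces no error, because $W_Q$ moves with that velocity:
\[
\int(\partial_tu+u_Q\cdot\nabla u)\cdot W_Q=-\frac1{r^3}\int u\cdot(\partial_s\Psi)(s,y)=-\frac1{r^2}\int\omega\cdot(\partial_s\Phi)(s,y).
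\]
Therefore
\begin{equation}\label{eqn:tested}
\begin{aligned}
\int(\curl v\times u)\cdot W_Q={}&\frac1{r^2}\int\omega\cdot\partial_s\Phi-\int\big((u-u_Q)\cdot\nabla u\big)\cdot W_Q-\int\nabla u:\nabla W_Q\\
&+\int(f-b_0\times u)\cdot W_Q+\int\big((\omega-J_\eta\omega)\times u\big)\cdot W_Q .
\end{aligned}
\end{equation}
We multiply by $a_Q$, sum over $Q$, and estimate the terms on the right.

By \eqref{eqn:size}, \eqref{eqn:tube} and H\"older's inequality, the first three terms are bounded by
\[
Cr^3\Big(\fint_{Q^*}|\nabla u|^{5/3}\Big)^{3/5}\le CL^{9/5}r^3\Big(\fint_Q|\nabla u|^{5/3}\Big)^{3/5}.
\]
We use the Cauchy--Schwarz inequality, the identity $r^5=L^{-3}|Q|$, and Lemma \ref{lem:sparse}(b). The total contribution of these terms is at most
\[
CL^{3/10}\Sigma^{1/2}\Big(\sum_{Q\text{ active}}|Q|\Big(\fint_Q|\nabla u|^{5/3}\Big)^{6/5}\Big)^{1/2}\le CL^{3/10}\Sigma^{1/2}\nor{\nabla u}_{L^2}.
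\]

The fourth term is at most $C_0Kr^3$, by \eqref{eqn:size} and \eqref{eqn:tube}. Lemma \ref{lem:sparse}(b) with $h=1$ bounds its total contribution by
\[
C_0KL^{-3/2}\Sigma^{1/2}\Big(\sum_{Q\text{ active}}|Q|\Big)^{1/2}\le C_0\Sigma^{1/2}.
\]

The contribution of the fifth term is
\[
\int\omega\cdot(1-J_\eta)(u\times W)\le C\eta\nor{\omega}_{L^2}\nor{\nabla(u\times W)}_{L^2}.
\]
The fields $W$ and $\nabla W$ are bounded in terms of $n$ alone, and $\nor{u}_E\le C_0$. So we can choose $\eta=\eta_n<1/n$ in advance to make this at most $1$.

Combining these bounds with \eqref{eqn:effect}, we find $c\Sigma\le C_0L^{3/10}\Sigma^{1/2}+1$. Hence $\Sigma\le C_0K^{3/5}$, and the bound on $v$ follows from \eqref{eqn:cost}.
\end{proof}

\section{Blow-up technique and \texorpdfstring{$L^4$}{L4} estimate}\label{sec:L4}

We show next that active cells are the only obstruction to the $L^4$ bound. At a point with speed $\lambda$, we look at the scale $r\approx K/\lambda$. Either the cell of that scale is active, or some maximal function is large. This level-by-level argument is in the spirit of Ledoux's proof of the improved Sobolev inequalities \cite{Led}.

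\begin{proposition}\label{prop:L4}
Let $(u_0,f)$ be regular, let $b\in L^2(\OT)$, and let $u$ be a weak solution of \eqref{eqn:ns}. Suppose that, for some $K$,
\[
\Sigma:=\sum_Qa_Q(u)^2r_Q<\infty,
\]
where the sum runs over all cells. Then $u\in L^4(\OT)$.
\end{proposition}

\begin{proof}
Constants $C_K$ in this proof may depend on $K$, $\Omega$ and $T$.

\smallskip\noindent\textbf{Step 1: pointwise bounds.}
Set $F=(\omega+b)\times u$ and $G=(\partial_t-\Delta)u$. By \eqref{eqn:lamb} and Lemma \ref{lem:stokes},
\[
G=G_0-\mathcal TF,
\]
where $G_0$ comes from $(u_0,f)$ and belongs to every $L^p$ with $p<\infty$. Let $M$ be the Hardy--Littlewood maximal operator in space, and set
\[
h=M|\nabla u|+\mm|\nabla u|\in L^2(\OT).
\]

For a cell $Q=I\times S$ of scale $r$, we have the parabolic Poincar\'e inequality
\begin{equation}\label{eqn:poincare}
\fint_Q|u-u_Q|\le C_K\Big(r\fint_Q|\nabla u|+r^2\fint_Q|G|\Big).
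\end{equation}
Indeed, let $\zeta\in C_c^\infty(S)$ be a bump adapted to $S$ with integral one, and put $\mu(t)=\int_Su\zeta\,dx$. The spatial Poincar\'e inequality bounds $\fint_Q|u-\mu(t)|$. The identity $\mu'=\int_S(G\zeta-\nabla\zeta\cdot\nabla u)\,dx$ bounds the oscillation of $\mu$ on $I$.

Summing \eqref{eqn:poincare} over the cells that shrink to a point, we get, for almost every $z\in Q$,
\begin{equation}\label{eqn:pointwise}
|u(z)-u_Q|+\fint_Q|u-u_Q|\le C_K\big(r\,h(z)+r^2\,\mm G(z)\big).
\end{equation}

If $\Omega$ has a boundary, we also use the pointwise Hardy inequality \cite{Haj}:
\begin{equation}\label{eqn:hardy}
|u(t,x)|\le C_K\dist(x,\partial\Omega)\,h(t,x)\qquad\text{almost everywhere}.
\end{equation}
It follows from the Poincar\'e inequality on the ball $B(x,2\dist(x,\partial\Omega))$, since $u(t)$ vanishes on a fixed fraction of that ball.

\smallskip\noindent\textbf{Step 2: good points lie in active cells.}
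Let $A\ge1$ and $\tau\in(0,1)$ be parameters. We call $z=(t,x)$ \emph{good} if $\lambda=|u(z)|$ satisfies
\begin{equation}\label{eqn:good}
\lambda\ge3KL,\qquad h(z)\le\tau\lambda^2,\qquad\mm G(z)\le\tau\lambda^3,\qquad\mm(|u|^3)(z)\le A^3\lambda^3 .
\end{equation}
We ignore the null set where \eqref{eqn:pointwise} or \eqref{eqn:hardy} fails.

At a good point, choose the power of two $r$ with $\frac32K\le r\lambda<3K$. Then $r<1/L$. If there is a boundary, \eqref{eqn:hardy} gives $\dist(x,\partial\Omega)\ge1/(C_K\tau\lambda)$, which exceeds $2Lr$ for small $\tau$. So $z$ belongs to a cell $Q$ of scale $r$. By \eqref{eqn:pointwise} and \eqref{eqn:good},
\[
r|u(z)-u_Q|+r\fint_Q|u-u_Q|\le C_K\tau,\qquad r\Big(\fint_Q|u-u_Q|^3\Big)^{1/3}\le6KA .
\]
Interpolation between $L^1$ and $L^3$ yields $o_Q(u)\le(C_K\tau)^{1/10}(6KA)^{9/10}$.

Choose $\tau$ small in terms of $C_K$ and $A$. Then $K\le r|u_Q|\le4K$ and $o_Q(u)\le\delta$, so $a_Q(u)=1$. Since $|u(z)|<3K/r_Q$, we conclude that
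\begin{equation}\label{eqn:goodset}
\int_{\{z\text{ good}\}}|u|^4\le\sum_{Q:\,a_Q(u)=1}\Big(\frac{3K}{r_Q}\Big)^4L^3r_Q^5\le C_K\Sigma .
\end{equation}

\smallskip\noindent\textbf{Step 3: absorption.}
We do not yet know that $\int|u|^4$ is finite, so we truncate. For $\Lambda\ge1$, set
\[
\Theta(\rho)=\min\{\rho^{4/3},\Lambda\rho^{13/12}\},\qquad X=\int\Theta(|u|^3).
\]
The quantity $X$ is finite, because $\frac{13}4<\frac{10}3$. We will use that
\begin{equation}\label{eqn:theta}
\Theta(\kappa\rho)\le\kappa^{13/12}\Theta(\rho)\quad(\kappa\le1),\qquad\Theta(\kappa\rho)\le\kappa^{4/3}\Theta(\rho)\quad(\kappa\ge1).
\end{equation}
At a point that is not good, one of the four conditions in \eqref{eqn:good} fails. Together with \eqref{eqn:goodset} and \eqref{eqn:theta}, this gives
\[
X\le C_K(1+\Sigma)+\tau^{-2}\nor{h}_{L^2}^2+\tau^{-4/3}\int\Theta(\mm G)+A^{-13/4}\int\Theta\big(\mm(|u|^3)\big).
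\]
We apply Lemma \ref{lem:orlicz} to the operators $\mm$ and $\mm\circ\mathcal T$. With constants independent of $\Lambda$, it gives
\[
\int\Theta\big(\mm(|u|^3)\big)\le CX,\qquad\int\Theta(\mm G)\le C\nor{G_0}_{L^{4/3}}^{4/3}+C_K\int\Theta(|F|).
\]
For $\sigma\in(0,1)$ we have $|F|\le\max\{\sigma|u|^3,\ \sigma^{-1/2}|\omega+b|^{3/2}\}$. Therefore
\[
\int\Theta(|F|)\le\sigma^{13/12}X+\sigma^{-2/3}\nor{\omega+b}_{L^2}^2 .
\]

We now fix the parameters in order. First take $A$ with $CA^{-13/4}\le\frac14$. Next take $\tau$ as in Step 2. Finally take $\sigma$ with $C_K\tau^{-4/3}\sigma^{13/12}\le\frac14$. After absorbing $\frac12X$, we obtain a bound on $X$ that does not depend on $\Lambda$. Letting $\Lambda\to\infty$ shows that $u\in L^4$.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose $K$ so large that Proposition \ref{prop:dissipation} applies and $C_0K^{-7/5}\le\e^2/4$. Let $u_n$ and $\eta_n$ be given by that proposition. Then
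\[
\nor{v_n[u_n]}_E\le\frac\e2,\qquad\Sigma_n[u_n]\le C_0K^{3/5}.
\]
In particular, the fields $b_n=b_0+\curl v_n[u_n]$ are bounded in $L^2$. By Lemma \ref{lem:limit}, a subsequence of $u_n$ converges in $L^{5/2}$ to a weak solution $u$ of \eqref{eqn:ns}, for some $b\in L^2$.

For each cell $Q$ we have $a_Q(u_n)\to a_Q(u)$, and $Q\in\mathcal Q_n$ for large $n$. By Fatou's lemma,
\[
\sum_Qa_Q(u)^2r_Q\le C_0K^{3/5}.
\]
Proposition \ref{prop:L4} now gives $u\in L^4(\OT)$. By the second part of Lemma \ref{lem:limit}, we can fix $n$ with $\nor{J_{\eta_n}u_n-u_n}_E\le\e/2$. Define
\[
v=v_n[u_n]+J_{\eta_n}u_n-u_n .
\]
This field is divergence-free, belongs to $C([0,T];C^1(\bar\Omega))$, and satisfies $\nor{v}_E\le\e$. Moreover,
\[
\curl u_n+b_0+\curl v=J_{\eta_n}\curl u_n+b_n .
\]
So $u_n$ is a regular solution of \eqref{eqn:ns} with $b=b_0+\curl v$.

The field $v_n[u_n]$ is smooth. On the torus, with smooth $f$ and $b_0$, the usual bootstrap in \eqref{eqn:mollified} shows that $u_n$ is smooth, and hence so is $v$.
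\end{proof}

For the corollary we need weak--strong stability with respect to $b\in L^2$.

\begin{lemma}\label{lem:stability}
Let $U$ be a regular solution of \eqref{eqn:ns} with regular data $d'=(u_0',f',b')$. There is a constant $C_U$ such that every Leray--Hopf solution $u$, with any data $d=(u_0,f,b)\in\mathcal D$, satisfies
\[
\nor{u-U}_E\le C_U\nor{d-d'}_{\mathcal D}.
\]
\end{lemma}

\begin{proof}
Put $w=u-U$. Add the energy inequality for $u$ to the energy equality for $U$, and subtract the identity for $\frac d{dt}\int_\Omega u\cdot U$. The terms containing $b$ and $b'$ combine into
\[
(b\times u)\cdot U+(b'\times U)\cdot u=-\big((b-b')\times U\big)\cdot w .
\]
We obtain
\begin{align*}
\frac12\nor{w(t)}_{L^2(\Omega)}^2+\int_0^t\nor{\nabla w}_{L^2(\Omega)}^2\le{}&\frac12\nor{u_0-u_0'}_{L^2(\Omega)}^2+\int_0^t\langle f-f',w\rangle\\
&-\int_0^t\!\!\int_\Omega\big(w\cdot\nabla U+(b-b')\times U\big)\cdot w .
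\end{align*}
Since $U$ and $\nabla U$ are bounded, Gronwall's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:generic}]
We use the classical category argument, which goes back to Orlicz \cite{Orl} for ordinary differential equations. Let $\mathcal R$ be the set of regular data that have a regular solution on $[0,T]$. Regular data are dense in $\mathcal D$, so Theorem \ref{thm:main} shows that $\mathcal R$ is dense.

For $k\ge1$ and $d'\in\mathcal R$ with solution $U$, take the open ball with center $d'$ and radius $1/(k(1+C_U))$. Let $\mathcal O_k$ be the union of these balls. It is open and dense, so $\mathcal G=\bigcap_k\mathcal O_k$ is a dense $G_\delta$ set.

Let $d\in\mathcal G$. For each $k$, Lemma \ref{lem:stability} provides a neighborhood of $d$ and a regular solution $U_k$ with two properties. The data of $U_k$ are within $1/k$ of $d$. Every Leray--Hopf solution with data in the neighborhood is within $1/k$ of $U_k$ in the energy norm. This proves properties (a) and (c) in the definition of well-posedness. It also shows that $U_k\to u$ in the energy norm. Continuity in time and the energy equality pass to this limit, which gives (b).

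For (i), note that Theorem \ref{thm:main} changes only $b$. So for a fixed regular pair $(u_0,f)$, the section of each $\mathcal O_k$ is open and dense in $L^2(\OT;\R^3)$. Statement (ii) follows by applying the Kuratowski--Ulam theorem to $\mathcal G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:force}]
Here the $L^4$ bound is supplied by a weak cubic damping, as in the energy equality for the convective Brinkman--Forchheimer equation \cite{HR}. Fix $\theta\in(0,1)$, and let $u_n$ solve \eqref{eqn:mollified} with $b=0$ and $\eta=1/n$. By \eqref{eqn:energy}, the limit in Lemma \ref{lem:limit} belongs to $L^4$. Hence there is an $n$ for which $u=u_n$ satisfies $\nor{\omega-J_\eta\omega}_{L^2}\le\theta^{1/2}$.

The field $u$ is a regular solution of \eqref{eqn:ns} with $b=0$ and force $f+g$, where
\[
g=(\omega-J_\eta\omega)\times u-\theta|u|^2u .
\]
We have $|g|\le k|u|$ with $k=|\omega-J_\eta\omega|+\theta|u|^2$, and $\nor{k}_{L^2}\le C_0\theta^{1/2}$. Also, $u$ is bounded by $C_0\theta^{-1/4}$ in each of the spaces $L^2_tL^6_x$, $L^4_{t,x}$ and $L^\infty_tL^2_x$. By H\"older's inequality,
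\[
\nor{g}_{L^1_tL^{3/2}_x}+\nor{g}_{L^{4/3}_{t,x}}+\nor{g}_{L^2_tL^1_x}\le C_0\theta^{1/4}.
\]
The remaining exponents follow by interpolation. It only remains to take $\theta$ small.
\end{proof}

\appendix

\section{Interpolation for the truncated norm}\label{app:orlicz}

We record the version of the Marcinkiewicz theorem used in Section \ref{sec:L4}. The point is that the constant does not depend on the truncation.

\begin{lemma}\label{lem:orlicz}
Let $\Theta(\rho)=\min\{\rho^{4/3},\Lambda\rho^{13/12}\}$ and $p=\frac{25}{24}$. Let $\mathcal N$ be a nonnegative sublinear operator that is bounded on $L^p(\OT)$ and on $L^2(\OT)$. Then, for $F\in L^p(\OT)$,
\[
\int\Theta(\mathcal NF)\le C_{\mathcal N}\int\Theta(|F|),
\]
where $C_{\mathcal N}$ depends only on the two operator norms.
\end{lemma}

\begin{proof}
Splitting $F$ at height $\mu$ gives
\[
|\{\mathcal NF>2\mu\}|\le C_{\mathcal N}\Big(\mu^{-p}\int_{\{|F|>\mu\}}|F|^p+\mu^{-2}\int_{\{|F|\le\mu\}}|F|^2\Big).
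\]
Integrate this against $\Theta'(\mu)\,d\mu\le\frac43\Theta(\mu)\,\frac{d\mu}\mu$, and use Fubini's theorem. By \eqref{eqn:theta}, and since $p<\frac{13}{12}$ and $\frac43<2$, we have for every $\rho>0$
\[
\int_0^\rho\Big(\frac\rho\mu\Big)^p\Theta(\mu)\frac{d\mu}\mu+\int_\rho^\infty\Big(\frac\rho\mu\Big)^2\Theta(\mu)\frac{d\mu}\mu\le C\,\Theta(\rho).
\]
This bounds $\int\Theta(\frac12\mathcal NF)$ by $C_{\mathcal N}\int\Theta(|F|)$. One more use of \eqref{eqn:theta} removes the factor $\frac12$.
\end{proof}

\end{document}
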